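\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\up}{\mathit{up}}
\newcommand{\down}{\mathit{down}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\ }

\title{Gap-Compressed Permutations with Optimal Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbay and Navarro showed how to store a permutation $\pi$ of $n$
integers in about $n(2+H)$ bits, where $H$ is the entropy of the lengths
of its $\rho$ runs, and compute $\pi(i)$ and $\pi^{-1}(i)$ in time
$\bigo(1+\log\rho)$. We replace the entropy by a finer measure $W$, the
cost of the cheapest gap coding of $\pi$ along a spanning tree. It never
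exceeds $n(2+H)$ and can be $\Theta(\log n)$ times smaller. For any fixed
$\varepsilon>0$, our encoding takes
$(1+\varepsilon)\min\{nH,\,W+\bigo(n)\}+o(n)$ bits and answers both
queries in time $\bigo(\log(2+\log\rho/\log\log n))$. A cell-probe lower
bound shows that this time is optimal for every $\rho$, and we determine
the whole trade-off for larger space. The encoding also adapts to
shuffled sequences and to the regional measure of presortedness, and it
lets a gap-coded inverted index replace its text.
\end{abstract}

\section{Introduction}

An arbitrary permutation $\pi$ of $[n]=\{1,\ldots,n\}$ needs about
$n\lg n$ bits.\footnote{We write $\lg$ for $\log_2$.} The permutations
found inside text indexes are usually partly sorted, and one would like
to store them in less space while still computing $\pi(i)$ and
$\pi^{-1}(i)$ quickly. Barbay and Navarro~\cite{BN09} measured the order
in $\pi$ by the entropy $H$ of the lengths of its $\rho$ ascending runs.
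Their main theorem gives $n(2+H)(1+o(1))+\bigo(\rho\log n)$ bits, with
query time $\bigo(1+\log\rho)$ in the worst case and $\bigo(1+H)$ on
average. Later work reduced the times and the lower-order terms, and kept
the leading term $nH$.

The entropy sees how long the runs are, but not how they interleave. It
charges $\lg(n/m)$ bits to each element of a run of length $m$, as if the
run were spread evenly over $[n]$. Gap coding, the standard method for
inverted lists, charges each element the logarithm of its distance to the
previous one, and so gains whenever a run is clustered. It offers no
direct way, however, to compute $\pi^{-1}$.

We show that both queries can be supported in essentially the space of
gap coding. This holds even if each element is coded relative to any
other element, as long as the references form a tree. With $W$ the cost
of the best tree and
\[
  \lambda(x)=\lg\Bigl(2+\frac{x}{\lg\lg n}\Bigr),
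\]
Theorem~\ref{thm:main} gives
$(1+\varepsilon)\min\{nH,\,W+\bigo(n)\}+o(n)$ bits, worst-case time
$\bigo(\lambda(\lg\rho))$ and average time $\bigo(\lambda(H))$.

Constant time is possible within $\bigo(n(1+H))$ bits, so one may hope
for it within $\bigo(W+n)$ bits too. We prove that this is impossible.
For all $\rho$ and all $C\ge2$, the optimal query time within
$\bigo(C(W+n))$ bits is
\[
  \Theta\Bigl(1+\frac{\lambda(\lg\rho)}{\lg C}\Bigr)
\]
(Corollary~\ref{cor:tradeoff} and Theorem~\ref{thm:lower}). We then
compare $W$ with other measures of disorder and give two applications.

\section{Previous Work}
\label{sec:previous}

\begin{definition}
The \emph{runs} of $\pi$ are the maximal intervals of positions on which
it increases. If their lengths are $n_1,\ldots,n_\rho$, their
\emph{entropy} is $H=\sum_c\frac{n_c}{n}\lg\frac{n}{n_c}\le\lg\rho$.
\end{definition}

Words have $w=\Theta(\log n)$ bits, with $w\ge\lg n$. Upper bounds are
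for the word RAM and include all tables. The lower bound counts only the
words (cells) read. All $o(\cdot)$ terms are asymptotic in $n$, uniformly
over $\pi$. Hidden constants may depend on $\varepsilon$.

\paragraph{Compressed Permutations.}
The journal version of~\cite{BN09} reaches $nH+\bigo(\rho\log n)+o(n)$
bits and time $\bigo(1+\log\rho/\log\log n)$~\cite{BN13}. The sequence
representations of Barbay et al.~\cite{BCGNN14} and of Belazzougui and
Navarro~\cite{BeN15} give doubly logarithmic time in $(1+o(1))nH+o(n)$
bits plus the run boundaries. With the partial rank structure
of~\cite{BeN14}, the time becomes constant for a constant factor more
space. Other bounds are entropies of partitions into non-contiguous
subsequences~\cite{BN09,BFN12}. Kozma and Opler~\cite{KO25} store
permutations that avoid a fixed pattern in $\bigo(n)$ bits with constant
query time.

Gap coding with sampled absolute values gives $\pi(i)$ in constant
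time~\cite{Sad03}. Coding the gaps of $\pi^{-1}$ as well is too
expensive: if $\pi$ lists the odd numbers and then the even ones, its
gaps take $\bigo(n)$ bits and those of $\pi^{-1}$ take
$\Theta(n\log n)$. We know of no earlier structure with a fast inverse in
gap-coded space.

\paragraph{Succinct Tools.}
A set of $m$ elements of $[u]$ can be stored in
$m\lg(eu/m)+\bigo(u\log\log u/\log u)$ bits, with constant-time
membership, $rank$ and $select$ on the set and its
complement~\cite{RRR07}. We call this a \emph{bitmap}. A list of bit
strings is stored as their concatenation plus a bitmap of boundaries. An
ordered forest of $m$ nodes, named by preorder number, takes $\bigo(m)$
bits with constant-time access to parents~\cite{MR01}. The
$\delta$-code of an integer $a\ge1$ is prefix-free and has
$\lg a+\bigo(\log(2+\lg a))$ bits~\cite{Eli75}.

Our construction borrows four ideas: a hierarchy of samples, as in
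compressed suffix arrays~\cite{GV05}; back pointers on
cycles~\cite{Hel80,MRRR12}; the block code of Ferragina and
Venturini~\cite{FV07}; and the shifting of thresholds~\cite{HM85}.

\paragraph{Lower Bounds.}
Golynski~\cite{Gol09} bounded the redundancy of permutations by deleting
cells and matching queries that read a common cell. The closest precedent
for our lower bound is the $\Omega(\log\log n/\log\log\log n)$ bound of
Gr{\o}nlund and Larsen for ball inheritance~\cite{GL16}. Like them, we
use cell sampling~\cite{PTW10,Lar12} and study how probes are shared at
different scales. Our instances carry fresh information at every scale,
which allows a constant sampling rate and gives a tight bound.

\paragraph{Measures of Disorder.}
Petersson and Moffat~\cite{PM95} arranged the classical measures of
presortedness in a hierarchy, with their regional measure
$\mathit{Reg}$ at the top. Both $\mathit{Reg}$ and Iacono's unified
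bound~\cite{Iac01} charge an element for its distance, in position and in
value, to an earlier one. The measure $W$ is a symmetric relative of
these. Spanning trees of pattern-avoiding point sets are studied
in~\cite{BKO24}.

\section{Compression Techniques}

We first describe the encoding, then prove that its query time is
optimal, and finally turn to kinds of order other than runs.

\subsection{Gaps along a Spanning Tree}

\begin{definition}
The \emph{points} of $\pi$ are the pairs $p=(x(p),y(p))=(i,\pi(i))$. The
edge between distinct points $p$ and $q$ has \emph{weight}
\[
  \lg|x(p)-x(q)|+\lg|y(p)-y(q)|.
\]
We write $W$ for the weight of a minimum spanning tree of the points. The
\emph{natural path} visits the points from left to right, and has weight
$G=\sum_{i>1}\lg|\pi(i)-\pi(i-1)|$.
\end{definition}

Take a strictly monotone sequence of $m$ numbers in $[n]$, preceded by
any other number in $[n]$. By concavity, the logarithms of the $m$
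absolute differences add up to at most
\begin{equation}\label{eq:run}
  \lg n+(m-1)\lg\frac{n}{m-1}\;\le\;m\lg\frac nm+\lg(em)
  \;\le\;m\Bigl(2+\lg\frac nm\Bigr).
\end{equation}
Summing over the runs gives $W\le G\le n(2+H)$.

The difference can be large. Cut $[n]$ into $\sqrt n$ equal intervals,
take them in decreasing order, and list in each the odd values and then
the even ones, in the manner of
$(\mathit{7},\mathit{9},\mathit{11},\mathbf{8},\mathbf{10},\mathbf{12},
\mathit{1},\mathit{3},\mathit{5},\mathbf{2},\mathbf{4},\mathbf{6})$.
Then $G=\bigo(n)$. Yet every monotone subsequence has length
$\bigo(\sqrt n)$ and no gap equals $1$, so the bounds of~\cite{BN09} for
runs, strict runs and shuffled sequences are all $\Theta(n\log n)$.

We will use a standard consequence of Kruskal's algorithm.
\begin{itemize}
\item[(K)] For every $\theta$, the edges of weight at most $\theta$ in a
minimum spanning tree have the same components as the graph of all edges
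of weight at most $\theta$. In particular, no spanning tree has fewer
edges heavier than $\theta$.
\end{itemize}

\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$. A permutation $\pi$ over $[n]$ with $\rho$ runs of
entropy $H$ can be encoded in at most
\[
  \min\bigl\{(1+\varepsilon)nH+o(n),\ \ (1+\varepsilon)W+\bigo(n)\bigr\}
\]
bits so that $\pi(i)$ and $\pi^{-1}(i)$ take time
$\bigo(\lambda(\lg\rho))$ for every $i\in[n]$. For uniformly random $i$,
the average time is $\bigo(\lambda(H))$.
\end{theorem}

\begin{proof}
We describe an encoding for any rooted spanning tree $T$. We build it for
the natural path, rooted at its left end, and for a minimum spanning
tree, and keep the smaller one. For a non-root point $p$, let $g(p)$ be
the weight of the edge to its parent. Let $g(T)$ be the total weight and
$N=g(T)+n$. Assume $n$ is large.

\step{Thresholds.}
Let $k\ge2$ be an integer constant, to be chosen as
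$\Theta(1/\varepsilon)$. Put
\[
  \beta=r=k^k,\qquad s=\Bigl\lfloor\frac{\lg\lg n}{8\beta}\Bigr\rfloor,
  \qquad s_j=s\,k^{i}\beta^{\,j-1}\quad(j\ge1),
\]
where $i\in\{0,\ldots,k-1\}$ is chosen as follows. Let $g_>$ be the total
weight of the edges heavier than $s$. The sets $\bigcup_j(s_j,ks_j]$
given by different $i$ are disjoint, so we can choose $i$ such that
\begin{equation}\label{eq:shift}
  \text{the edges with weight in $\textstyle\bigcup_j(s_j,ks_j]$ have
  total weight at most $g_>/k$.}
\end{equation}
Note that $s_1=\Theta(\log\log n)$ and $4^{s_1}\le\lg^{1/4}n$. We only
use indices $j$ up to the first one with $s_j\ge2\lg n$.

\step{Levels.}
Call a point a \emph{$j$-cut} if its depth in $T$ is congruent to $d$
modulo $2^{s_j}$. We choose the integer $d$ so that, for every $j$, there
are at most $n2^{-s_j/2}$ $j$-cuts. A random $d$ fails with probability
at most $\sum_j2^{-s_j/2}<1$, by Markov's inequality.

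Let $S_0$ contain all points. For $j\ge1$, let $S_j$ contain the root,
the $j$-cuts, and the points with $g(p)>s_j$. These sets are nested, and
\begin{equation}\label{eq:size}
  |S_j|\le1+n2^{-s_j/2}+|\{p:g(p)>s_j\}|=\bigo(N/s_j).
\end{equation}
Let $L$ be the first index with $|S_L|\le n/\lg^2n$. No edge is heavier
than $2\lg n$, so $L$ exists and is $\bigo(\log\log n)$.

Let $h_j(p)$ be the nearest ancestor of $p$ in $S_j$, possibly $p$
itself. A \emph{$j$-group} is the set of all points with a given value of
$h_j$, called its \emph{head}. For $j\ge1$, the path from $p$ to $h_j(p)$
has fewer than $2^{s_j}$ edges, each of weight at most $s_j$. Hence
\begin{equation}\label{eq:near}
  \text{$p$ and $h_j(p)$ differ by less than $D_j=4^{s_j}$ in each
  coordinate.}
\end{equation}

For $0\le j<L$, the \emph{members} of level $j$ are
$M_j=S_j\setminus S_{j+1}$. Define a forest $F_j$ on $S_j$ whose roots
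are $S_{j+1}$: the parent of a member is its nearest proper ancestor in
$S_j$. Order children by $x$-coordinate. For $p\in S_j$, let $\nu_j(p)$
be the preorder number of $p$ within its tree of $F_j$; the root of that
tree is $h_{j+1}(p)$. For each coordinate $z\in\{x,y\}$ \emph{separately}
we will support the map
\[
  \up^z_j:\ z(p)\longmapsto\bigl(z(h_{j+1}(p)),\ \nu_j(p)\bigr)
  \qquad(p\in S_j)
\]
and its inverse $\down^z_j$.

\step{Queries.}
Let $E$ consist of $S_L$ and of the heads of all $j$-groups, $j\le L$,
that have at least $\lg^2n$ points. Then $|E|\le(L+1)n/\lg^2n$. Bitmaps
for $x(E)$ and $y(E)$ and two plain arrays translate between the two
coordinates of a point of $E$, in $o(n)$ bits.

To compute $\pi(i)$, apply $\up^x_0,\up^x_1,\ldots$ to $i$, saving the
numbers $\nu_j$, until the current point is in $E$. Look up its
$y$-coordinate, and apply $\ldots,\down^y_1,\down^y_0$ with the saved
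numbers. For $\pi^{-1}$, exchange $x$ and $y$.

\step{The levels $j\ge1$.}
Fix $j$ and $z$. Sort the trees of $F_j$ by the $z$-coordinates of their
roots. We store
\begin{itemize}
\item bitmaps for $z(M_j)$ and $z(S_{j+1})$, the shape of the sorted
forest, and a bitmap of its roots in preorder;
\item for each member, in preorder, its $z$-offset from its parent in
$F_j$;
\item the $z$-offset from the root for the members whose depth in $F_j$
lies in the residue class modulo $r$ with the fewest members, and a
bitmap marking them.
\end{itemize}
To compute $\down^z_j$, locate the node by $rank$ and $select$, and add
up offsets until a root or a marked member is reached. This takes
$\bigo(r)$ time.

On $S_{j+1}$ the map $\up^z_j$ is trivial. For members, let $\phi$ be the
permutation of $[|M_j|]$ that sends the rank of a member in preorder to
its rank by $z$-coordinate. We can evaluate $\phi$ in $\bigo(r)$ time
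through $\down^z_j$, and it suffices to invert it. If two members are
ordered differently by preorder and by $z$, then by~\eqref{eq:near} their
$z$-coordinates differ by less than $2D_{j+1}$. Therefore
$|\phi(e)-e|\le2D_{j+1}$ for all $e$.

On each cycle of $\phi$ of length $\ell\ge r$, choose
$\lfloor\ell/r\rfloor$ elements, consecutive ones being fewer than $2r$
steps apart, and record them in a bitmap. Each stores its
\emph{difference} to the previous chosen element of the cycle. This is at
most $4rD_{j+1}$ in absolute value, so it takes $\bigo(s_{j+1}+\log r)$
bits. To find $\phi^{-1}(f)$, iterate $\phi$ from $f$, jump back once at
the first chosen element met, and stop at the element mapped to $f$. Thus
$\up^z_j$ takes $\bigo(r^2)$ time.

We now add up the space of these levels. By~\eqref{eq:near}, the two
parent offsets of $p\in M_j$ take $g(p)+4s_j+\bigo(1)$ bits together.
By~\eqref{eq:size}, each bitmap of level $j$ has $\bigo(N/s_j)$ elements
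in a universe of size $\bigo(N)$. So all bitmaps and shapes take
\[
  \sum_{j=1}^{L-1}\bigo\Bigl(\frac{N\log s_j}{s_j}
  +\frac{N\log\log n}{\log n}\Bigr)=o(N)
\]
bits. With $\Delta=\sum_{j=1}^{L-1}s_j|M_j|$, the total is at most
\begin{equation}\label{eq:general}
  \sum_{g(p)>s_1}g(p)+\bigo\bigl((1+\beta/r)\Delta\bigr)+o(N).
\end{equation}
Members of level $j$ that are $j$-cuts contribute at most
$\sum_js_jn2^{-s_j/2}=o(n)$ to $\Delta$. Any other member has
$s_j<g(p)$, and either $s_j<g(p)/k$ or its edge is counted
in~\eqref{eq:shift}. Hence $\Delta\le2g_>/k+o(n)$, and the levels
$j\ge1$ take at most
\begin{equation}\label{eq:upper}
  \sum_{g(p)>s_1}g(p)+\bigo(g_>/k)+o(N)\quad\text{bits.}
\end{equation}

\step{Level $0$.}
Define a string $d_z[1,n]$ whose entry $d_z[z(p)]$ is the ordered list of
the $z$-offsets of the children of $p$ in $F_0$. Cut it into blocks of
$B=\lceil\sqrt{\lg n}\rceil\ge2D_1$ entries. The children listed in one
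block have distinct coordinates in a range of length $\bigo(B)$, so a
block can be written plainly in $\bigo(B\log\log n)$ bits.
By~\eqref{eq:near}, the tree of $F_0$ containing $p$ is described in full
by the block of $z(p)$ and its two neighbours. Given these three blocks,
tables of $n^{o(1)}$ bits compute $\up^z_0$ and $\down^z_0$ in constant
time.

Sort the distinct blocks by decreasing frequency, and assign them the
binary strings in order of length~\cite{FV07}. Store the list of
codewords and a decoding table; boundaries and table take $o(n)$ bits. No
other way of describing each block by a bit string, with one decoder for
all blocks, has smaller total length. So to bound the space it suffices
to exhibit such descriptions.

\step{The bound in terms of $W$.}
Describe an entry by the length of its list in unary, followed by a sign
and a $\delta$-code for each offset. By concavity, both strings together
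take
\[
  \sum_{g(p)\le s_1}g(p)+\bigo\bigl(n\log(2+g(T)/n)\bigr)
\]
bits, and the last term is $\bigo(g(T)/k+n\log k)$.
Adding~\eqref{eq:upper} gives $(1+\bigo(1/k))\,g(T)+\bigo(n\log k)$. For
a minimum spanning tree this is the second bound of the theorem.

\step{The bound in terms of $H$.}
Let $T$ be the natural path and $U=n(1+H)$, so that $N=\bigo(U)$. All
entries of $d_x$ equal $(1)$, except for $|S_1|=o(U)$ empty ones. Giving,
for each block, the number of empty entries and the index of their set of
positions takes $\lg\binom{n}{|S_1|}+o(n)=o(U)$ bits.

Call a run \emph{long} if $n_c\ge n2^{-s/2}$, and \emph{short} otherwise.
Short runs contain $u\le2nH/s=o(U)$ points. There are at most $2^{s/2}$
long runs, and the gaps inside each add up to at most $n$. So the points
of long runs with $g(p)>s$ number at most $2^{s/2}(1+n2^{-s})$, and their
total weight is at most $2^{s/2}(\lg n+ns2^{-s})=o(n)$.

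Label each value by its run if that run is long, and by $*$ otherwise.
We describe a block of $d_y$ in three parts.
\begin{enumerate}
\item Its labels, in a Shannon code for independent labels drawn with
their global frequencies. Over all blocks this takes
$\sum_{\text{long}}n_c\lg\frac{n}{n_c}+u\lg\frac nu+o(n)$ bits, and
$u\lg\frac nu=o(U)$.
\item Its entries labelled $*$, with $\delta$-codes as above. Over all
blocks this takes the sum of the weights $g(p)\le s_1$ of points in short
runs, plus $\bigo(u\log s_1)+o(n)=o(U)$ bits.
\item A list of corrections. For every other entry we predict a single
offset, leading to the next value with the same label in the block. This
fails only for the last value of a label in a block, or if the next point
of the run is in $S_1$. There are $n/\log^{\Omega(1)}n$ failures overall,
and each is corrected with $\bigo(\log\log n)$ bits.
\end{enumerate}
By~\eqref{eq:run}, the points of short runs have total weight at most
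$\sum_{\text{short}}n_c\lg\frac n{n_c}+2u$. In particular
$g_>\le nH+o(U)$. Adding~\eqref{eq:upper}, the whole encoding takes
$(1+\bigo(1/k))\,nH+o(U)$ bits, which gives the first bound.

\step{Worst-case time.}
Each level costs $\bigo(r^2)=\bigo(1)$ time, so we must bound $L$.
Suppose $\pi$ is partitioned into $\sigma$ monotone subsequences.
Concatenating them gives a spanning path whose absolute offsets add up to
at most $2\sigma n$ in each coordinate. An edge heavier than $\theta$ has
an offset larger than $2^{\theta/2}$, so this path has at most
$4\sigma n2^{-\theta/2}$ such edges. By (K), so does a minimum spanning
tree. By~\eqref{eq:size}, $|S_j|\le n/\lg^2n$ as soon as
$s_j\ge2\lg\sigma+4\lg\lg n+8$. Thus
\begin{equation}\label{eq:levels}
  L=\bigo\bigl(1+\lambda(\lg\sigma)/\lg\beta\bigr).
\end{equation}
The partition into runs gives the natural path, so~\eqref{eq:levels}
holds for both trees with $\sigma=\rho$.

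\step{Average time.}
At most two thresholds exceed $\lg n$. Fix $j$ with $s_j\le\lg n$ and let
$K=2^{s_j/2}\le\sqrt n$. Runs shorter than $n/K$ contain at most
$2nH/s_j$ points. There are at most $K$ other runs, each with at most
$n/K^2$ inner gaps larger than $K^2$. So their points meet at most
$K+n/K\le2n/K$ components of the forest formed by the edges of $T$ of
weight at most $s_j$. This is clear for the natural path, and follows
from (K) for a minimum spanning tree. Allowing for the $j$-cuts, these
points meet at most $3n/K$ $j$-groups.

A query about $p$ goes beyond $h_j(p)$ only if the $j$-group of $p$ has
fewer than $\lg^2n$ points. For a random point this has probability at
most
\[
  \min\bigl\{1,\ 2H/s_j+3\cdot2^{-s_j/2}\lg^2n\bigr\}.
\]
The $s_j$ grow geometrically from $\Theta(\log\log n)$, so these
probabilities add up to $\bigo(\lambda(H))$.
\end{proof}

Letting $\varepsilon$ tend to zero slowly enough replaces $1+\varepsilon$
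by $1+o(1)$, and multiplies the times and the $\bigo(n)$ term by an
arbitrarily slowly growing factor. In the other direction, more space
buys fewer levels.

\begin{corollary}\label{cor:tradeoff}
For any $C\ge2$, possibly depending on $n$, a permutation with $\rho$
runs can be encoded in $\bigo(C(W+n))$ bits so that $\pi(i)$ and
$\pi^{-1}(i)$ take time $\bigo(1+\lambda(\lg\rho)/\lg C)$.
\end{corollary}

\begin{proof}
We may assume $C\le\lg n$. Use a minimum spanning tree, $r=1$,
$\beta=\lceil C\rceil$ and
$s_j=\lfloor\frac18\lg\lg n\rfloor\beta^{\,j-1}$. Even
without~\eqref{eq:shift} we have $\Delta\le W+o(n)$, and level $0$ takes
$\bigo(W+n)$ bits. Now apply~\eqref{eq:general} and~\eqref{eq:levels}.
\end{proof}

\subsection{A Matching Lower Bound}

The next theorem needs only the inverse query, only its average cost, and
only the weaker space bound given by $G\ge W$. As $H\le\lg\rho$, it shows
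that both time bounds of Theorem~\ref{thm:main} are optimal, and so is
Corollary~\ref{cor:tradeoff}.

\begin{theorem}\label{thm:lower}
Let $2\le\rho\le n$ and $C\ge2$. Suppose that every permutation over
$[n]$ with at most $\rho$ runs is stored in at most $C(G+n)$ bits, and
that for each of them a deterministic algorithm computes $\pi^{-1}(v)$
with at most $t$ cell probes on average over $v\in[n]$. Then
$1+t=\Omega(\lambda(\lg\rho)/\lg C)$.
\end{theorem}

\begin{proof}
In this proof let $s=\lceil\lg w\rceil$ and $B_j=2^{s2^j}$, and let $L$
be the largest integer with $B_L\le\min\{\rho,\sqrt n\}$. The claim is
trivial when $\lambda(\lg\rho)$ is bounded. So we assume that $n$ and $L$
exceed suitable constants, and then $L=\lambda(\lg\rho)-\bigo(1)$. We may
assume that $B_L$ divides $n$: leaving the last $n\bmod B_L$ elements
fixed changes $t$ and $C$ by constant factors. Finally, we may assume
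$t\le L$ and $C\le2^L$. Note that $2^L\le w$.

\step{The hard permutations.}
The \emph{nodes} of level $0$ are the singletons of $[n]$. For
$j=0,\ldots,L-1$, cut $[n]$ into blocks of $B_{j+1}$ values, and pair up
the nodes of level $j$ inside each block in any way. The unions of the
pairs are the nodes of level $j+1$. The nodes of level $L$ are called
\emph{clusters}; each has $2^L$ values.

There are at least $(m/e)^m$ ways to pair up $2m$ objects. So the
logarithm of the number of choices in step $j$ is at least
$\frac{n}{2^{j+1}}(s2^{j+1}-j-3)\ge n(s-2)$. A partition into clusters
arises from at most $((2^L)!)^{n/2^L}\le2^{nL}$ sequences of choices.
Hence there are at least $2^{nL(s-3)}\ge2^{snL/2}$ distinct partitions.

Given a partition, number the clusters inside each block of $B_L$ values
by their minima. The $c$-th \emph{list} contains, in increasing order,
the $c$-th cluster of every block. Let $\pi$ be the concatenation of the
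lists. It has at most $B_L\le\rho$ runs, and
$\lceil\pi^{-1}(v)/2^L\rceil$ identifies the cluster of $v$.

For $j\ge1$ a cluster meets at most $2^{L-j}$ blocks of size $B_j$, so
fewer than $2^{L-j}$ of its inner gaps are $B_j$ or more. Its inner gaps
therefore have total weight at most
$\sum_{j=0}^{L-1}2^{L-j}s2^{j+1}=2sL2^L$. A gap between consecutive
clusters of a list has weight at most $s2^L+1$, and there are
$\bigo(\sqrt n)$ other gaps. So $G+n\le4snL$, and the encoding fits in
$\lceil4CsnL/w\rceil$ cells.

\step{A description of the partition.}
Sample each cell address independently with probability $p=1/(64C)$. The
decoder knows the sampled addresses, which do not depend on $\pi$. Call a
cell \emph{busy} if more than $w^2$ of the $n$ queries probe it. There
are at most $n/w$ busy cells. The description begins with the contents of
the sampled cells, and the addresses and contents of the busy cells. In
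expectation this takes $snL/16+\bigo(n)$ bits.

The decoder runs each query $v$ until it needs a cell that was not given.
That cell is the \emph{stop} of $v$. If the query finishes, its stop is
the identifier of its cluster. At most $w^2$ values have the same stop.

The rest of the description gives a rooted spanning tree of each cluster,
by naming the parent of every non-root value. An edge between values with
the same stop is \emph{cheap}: the parent is named among those values in
$2s$ bits. An edge of \emph{level} $j$ joins two values of one node of
level $j$, and the parent is named inside their block in $s2^j$ bits. The
edge types and the cheap edges take $\bigo(sn)$ bits in total. The
description is self-delimiting and determines the partition.

Fix a cluster. We build its tree greedily, first from cheap edges and
then from edges of levels $1,\ldots,L$. Let $\kappa_j$ be the number of
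components after level $j$, and $\kappa_0$ the number after the cheap
edges. The edges that are not cheap cost at most
\begin{equation}\label{eq:cost}
  2s\sum_{j=0}^{L-1}2^j(\kappa_j-1)\quad\text{bits.}
\end{equation}

\step{Counting components.}
Let $t_v$ be the number of probes of query $v$, and let $Q$ be the sum of
$t_v$ over the cluster. For a cell $c$ that is not busy, let $f(c)$ be
the number of queries \emph{of this cluster} that probe it. Let $P_j(v)$
be the set of non-busy cells probed by $v$ that have $f(c)<2^j$.

A node of level $j$ \emph{succeeds} if it contains a value $v$ such that
all of $P_j(v)$ is sampled, and \emph{fails} otherwise. Such a query $v$
either finishes or stops at a cell with $f(c)\ge2^j$. Therefore
\begin{equation}\label{eq:kappa}
  \kappa_j-1\le|\{c:f(c)\ge2^j\}|
  +|\{\text{failing nodes of level }j\}|.
\end{equation}
For the first term,
$\sum_j2^j|\{c:f(c)\ge2^j\}|\le2\sum_cf(c)\le2Q$.

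For the second, let $a=\lceil\lg(1/p)\rceil+7$. List $P_j(v)$ as
$c_1,c_2,\ldots$ by non-increasing $f$. Call $v$ \emph{good} at level $j$
if $f(c_\ell)\le2^{j-a\ell}$ for all $\ell$, and \emph{bad} otherwise.
This does not depend on the sample.

A value $v$ is bad at no more than $at_v$ levels. Indeed, if it is bad at
level $j$, then for some $\ell\ge1$ it probes at least $\ell$ cells with
$j-a\ell<\lg f(c)<j$. Take the largest bad level $j$, charge the $a\ell$
levels in $(j-a\ell,j]$ to these cells, and repeat with the largest bad
level that remains. No cell is charged in two rounds.

Call a node of level $j$ \emph{poor} if more than half of its values are
bad at level $j$. By the previous paragraph, the sizes of the poor nodes
of all levels add up to at most $2aQ$.

Now take a node of level $j$ that is not poor. It has $m\ge2^{j-1}$ good
values. Define
\[
  Z=\sum_{v\text{ good}}p^{-|P_j(v)|}\,
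  \mathbf{1}[\text{all of }P_j(v)\text{ is sampled}].
\]
Then $\mathbb{E}Z=m$ and
$\operatorname{Var}Z=\sum_{v,v'}\bigl(p^{-|P_j(v)\cap P_j(v')|}-1\bigr)$.
Fix $v$, and classify the $v'$ with a nonempty intersection by the last
cell $c_\ell$ of $P_j(v)$ that lies in $P_j(v')$. There are at most
$f(c_\ell)\le2^{j-a\ell}$ such $v'$, and the intersection has at most
$\ell$ cells. So
\[
  \operatorname{Var}Z\le m\sum_{\ell\ge1}2^{j-a\ell}p^{-\ell}
  \le m\,2^{j-6}\le m^2/32 .
\]
By Chebyshev's inequality, the node fails with probability at most
$1/32$.

\step{Conclusion.}
By~\eqref{eq:kappa}, the expectation of~\eqref{eq:cost} is at most
$2s\,(2Q+2aQ+L2^L/32)$. Over all clusters, the values $Q$ add up to at
most $tn$. So for every partition the expected length of the description
is at most
\[
  snL/16+\bigo(sn)+4(a+1)\,snt+snL/16 .
\]
For every fixed sample, the average length over the partitions is at
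least $snL/2$. Thus $4(a+1)t\ge\frac38L-\bigo(1)$, and $a=\bigo(\log C)$.
\end{proof}

Since $\pi(i)$ alone takes constant time in $\bigo(G+n)$
bits~\cite{Sad03}, the inverse is strictly harder than the direct query
in gap-coded space.

\subsection{Shuffled Sequences and Regional Order}

A minimum spanning tree competes with every partition into monotone
subsequences, so the encoder does not have to find a good partition.

\begin{corollary}\label{cor:sms}
Suppose $\pi$ can be partitioned into $\sigma$ increasing or decreasing
subsequences whose lengths have entropy $H'$. Then $W\le2n(2+H')$, and
$\pi$ can be encoded in $(1+\varepsilon)W+\bigo(n)$ bits with both
queries in time $\bigo(\lambda(\lg\sigma))$.
\end{corollary}

\begin{proof}
Concatenate the subsequences and apply~\eqref{eq:run} to each coordinate.
The time follows from~\eqref{eq:levels}.
\end{proof}

\begin{definition}
For $j<i$, let $d_{i,j}$ be one plus the number of positions $\ell<i$
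with $\pi(\ell)$ strictly between $\pi(j)$ and $\pi(i)$. Let
$r_i=\min_{j<i}(i-j+d_{i,j})$ and $R=\sum_{i>1}\lg r_i$.
\end{definition}

Up to an additive $\bigo(n)$, $R$ is the logarithm of the measure
$\mathit{Reg}$ of~\cite{PM95}. Its distances count only earlier elements,
so they can be much smaller than ours. Nevertheless $W$ is as good, up to
a constant factor.

\begin{lemma}\label{lem:reg}
$W=\bigo(R+n)$.
\end{lemma}

\begin{proof}
Make the minimizing $j$ the parent of $i$. Fix an integer $\theta\ge0$
and let $K=2^\theta$. Delete the edge above each $i$ with $r_i>K$. Also
delete the edges above the nodes whose depth lies in the least populated
residue class modulo $K$. This leaves at most $1+n/K+|\{i:r_i>K\}|$
pieces, each of height less than $K$.

A piece with root $i_0$ has its positions in $[i_0,i_0+K^2)$. Let $J$ be
the interval spanned by its values. The tree path from its smallest to
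its largest value has at most $2K$ edges, and each passes over at most
$K$ values of positions before $i_0$. So at most $3K^2$ positions before
$i_0+K^2$ have their value in $J$.

Cut the values into blocks of $K^3$. Suppose a point of the piece is in
neither the lowest nor the highest block that the piece meets. Then its
block lies inside $J$, so it is among the $3K^2$ leftmost points of that
block. Over all pieces there are at most $3n/K$ such points. Two points
in the same piece and the same block are joined by an edge of weight at
most $5\theta$. Hence the graph of all edges of weight at most $5\theta$
has at most
\[
  2+5n/2^\theta+2\,|\{i:r_i>2^\theta\}|
\]
components. By (K), this also bounds the number of edges heavier than
$5\theta$ in a minimum spanning tree. Five times the sum of these bounds
over $0\le\theta\le\lg n$ is at least $W$, and is $\bigo(R+n)$.
\end{proof}

\begin{corollary}
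Every permutation can be encoded in $\bigo(R+n)$ bits so that $\pi(i)$
and $\pi^{-1}(i)$ take time $\bigo(\log\log n)$. This time is optimal for
that space.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:reg} with Theorem~\ref{thm:main}. Since
$r_i\le1+|\pi(i)-\pi(i-1)|$, we have $R\le G+n$, so
Theorem~\ref{thm:lower} applies with $\rho=n$.
\end{proof}

\section{Applications}

\subsection{Inverted Indexes}

A positional inverted index of a text of $n$ words keeps, for each of the
$\rho$ distinct words, the sorted list of its positions. Let $\Gamma$ be
the sum of the logarithms of all gaps in these lists, where the first
entry of a list is a gap from $0$. As observed in~\cite{BN09}, the
concatenated lists form a permutation with at most $\rho$ runs, and its
inverse recovers the text.

\begin{corollary}
For any fixed $\varepsilon>0$, the index can be stored in
$(1+\varepsilon)\Gamma+\bigo(n)$ bits so that any entry of any list, and
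the identifier of the word at any text position, is found in time
$\bigo(\lambda(\lg\rho))$. Within $\bigo(\Gamma+n)$ bits, this time is
optimal even for access to the text alone.
\end{corollary}

\begin{proof}
The first entries of the lists are distinct, so they contribute at least
$\lg\rho!\ge\rho\lg n-\bigo(n)$ to $\Gamma$. Hence
$G\le\Gamma+\bigo(n)$. Apply Theorem~\ref{thm:main} and add a bitmap of
list boundaries.

For the lower bound, take the lists in the proof of
Theorem~\ref{thm:lower}, which have $\Gamma\le G+\bigo(n)$. That proof
uses the answer to query $v$ only to identify the cluster of $v$. The
word at position $v$, together with the block of $v$, identifies it too.
\end{proof}

\subsection{Pattern-Avoiding Permutations}

Marcus and Tardos~\cite{MT04} proved that for every permutation pattern
$\tau$ there is a constant $c_\tau$ such that an $m\times m$ binary
matrix avoiding $\tau$ has at most $c_\tau m$ ones. So if $\pi$ avoids
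$\tau$, its points occupy at most $c_\tau\lceil n/2^\theta\rceil$ cells
of a grid with cells of side $2^\theta$. By (K), a minimum spanning tree
has $\bigo(c_\tau n2^{-\theta})$ edges heavier than $2\theta$.

For fixed $\tau$ this gives $W=\bigo(n)$ and, by~\eqref{eq:size},
$L=\bigo(1)$. Our encoding thus recovers the linear space and constant
time of Kozma and Opler~\cite{KO25}, without knowing $\tau$. Its space
bound also tolerates exceptions: appending $n/\lg n$ new largest values,
in any order, adds only $\bigo(n)$ to $W$.

\section{Conclusion}

A permutation and its inverse can be evaluated in essentially the space
of the best gap coding along a tree. The price is a query time of
$\Theta(\lambda(\lg\rho))$, and multiplying the space by $C\ge2$ divides
it by $\Theta(\log C)$, down to a constant.

Two questions remain open. First, our bounds are tight for each fixed
$\varepsilon$, but we have not determined the dependence on
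$\varepsilon$; the construction has a factor
$(1/\varepsilon)^{\bigo(1/\varepsilon)}$ in its time. Second, $W$ does
not capture every regularity. The permutation that transposes a square
matrix has $W=\Theta(n\log n)$, although a binary search tree with
rotations can access it at linear total cost. We do not know whether fast
queries are possible in space proportional to the optimal search tree
cost of $\pi$.

\end{document}
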